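\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\widetilde{G}}

\begin{document}

\title[Bi-invariant metrics and overtwisted contact structures]
{Bi-invariant metrics and overtwisted contact structures in dimension at least five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Sandon \cite{S} found an unbounded bi-invariant metric on the group of compactly supported contactomorphisms of $\R^{2n}\times S^1$. We prove that in dimension at least five there is no such metric on any contact manifold that is overtwisted at infinity. The group is in fact uniformly simple, with a bound that depends only on the dimension. On a closed manifold the same bound holds for all isotopies that fix an overtwisted open set. The main step is valid for all contact structures in these dimensions: every contact isotopy is a product of four contact isotopies supported in smooth handlebodies.
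\end{abstract}

\maketitle

\section{Introduction}

The first unbounded bi-invariant metric on a group of contactomorphisms was obtained by Sandon \cite{S}, who extended the Viterbo metric \cite{V} to $\R^{2n}\times S^1$. Further examples were given by Zapolsky \cite{Z}, Colin and Sandon \cite{CS}, and Fraser, Polterovich and Rosen \cite{FPR}. Their unboundedness comes from contact rigidity, and is closely tied to the notion of \textit{orderability} of Eliashberg and Polterovich \cite{EP}. Smooth topology behaves differently. By work of Burago, Ivanov and Polterovich \cite{BIP} and Tsuboi \cite{T}, all bi-invariant metrics on the identity component of the diffeomorphism group of a closed manifold of odd dimension are bounded.

One therefore expects that unbounded metrics do not exist on the flexible side of contact topology. Boundedness was proved in \cite{FPR} for the standard spheres. Courte and Massot \cite{CM} then proved it for all closed contact manifolds that have a supporting open book with flexible pages. These results do not reach the most flexible class, the \textit{overtwisted} manifolds of Borman, Eliashberg and Murphy \cite{BEM}. Indeed, Hedicke and Shelukhin \cite{HS} observed that an overtwisted manifold never has such an open book. For the related question of orderability, the first overtwisted example, a three-sphere, was settled only recently by Hedicke \cite{He}.

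In this article we treat overtwisted manifolds of every dimension $2n+1\geq 5$. For a connected cooriented contact manifold $(M,\xi)$ without boundary, let $G(M)$ be the group of time-one maps of compactly supported contact isotopies. Let $\G(M)$ be its universal cover, the group of homotopy classes of such isotopies. We say that $M$ is \textit{overtwisted at infinity} if the complement of every compact subset is overtwisted.

\begin{thm}\label{main}
For every $n\geq 2$ there is a constant $C=C(n)$ with the following property. Let $M$ have dimension $2n+1$, and let $f\in\G(M)$ be represented by an isotopy that is the identity on some overtwisted open set. Then $f$ is a product of $8$ commutators. Moreover, $f$ is a product of at most $C$ conjugates of $h^{\pm1}$, for any $h\in \G(M)$ whose image in $G(M)$ is not the identity.

In particular, if $M$ is overtwisted at infinity then $G(M)$ is uniformly simple, and all bi-invariant metrics on $G(M)$ and on $\G(M)$ are bounded.
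\end{thm}

No hypothesis is made on the topology of $M$. For a closed overtwisted manifold, the theorem covers the whole group of isotopies supported away from a fixed overtwisted disk. This is the setting in which the parametric $h$-principle of \cite{BEM} is formulated.

The proof uses neither open books nor loose Legendrians. It rests on a decomposition that holds for tight and overtwisted structures alike. Call an open set $U\subset M$ \textit{thin} if for every compact set $Y\subset U$ there is a finite connected subcomplex $Z$ of a smooth triangulation of $M$, with $\dim Z\leq n$, such that $Y$ can be moved into any neighborhood of $Z$ by a compactly supported smooth isotopy. This notion does not involve $\xi$. The basic example is an open handlebody with handles of index at most $n$.

\begin{thm}\label{dec}
Let $M$ be any contact manifold of dimension $2n+1\geq5$. Every element of $\G(M)$ is a product of four elements, each supported in a thin open set.
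\end{thm}

In \cite{BIP,T,CM} an isotopy is decomposed by changing it so that it no longer pushes a skeleton across the dual skeleton. In the contact case this change requires looseness. Here we keep the isotopy, up to a small perturbation, and show that the whole set swept out by the skeleton lies in a thin set. This is a version of the shadow argument of engulfing theory \cite{Ze}. The commutator calculus is that of \cite{BIP,T}, in the form given in \cite{CM}.

Our results fall short of boundedness on the full group of a \emph{closed} overtwisted manifold, which we do not prove. In the closed case we do show that some Reeb flow is bounded for all bi-invariant metrics. It follows that all such metrics that are compatible with the order, as Sandon's is, are bounded.

Section \ref{prel} collects the facts on commutators and fragmentation that we need. Theorem \ref{dec} is proved in Section \ref{thin}. In Section \ref{ot} we bound the elements that are supported in thin sets, and in Section \ref{bound} we deduce Theorem \ref{main}. The last section is about closed manifolds. Throughout, $n\geq2$.

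\section{Preliminaries on commutators and fragmentation}\label{prel}

An element of $\G(M)$ is \textit{supported} in an open set $U$ if it is represented by an isotopy with compact support in $U$. Elements supported in disjoint sets commute. Every contactomorphism $\varphi$ of $M$ acts on $\G(M)$ by the automorphism $f\mapsto \varphi f\varphi^{-1}$. This automorphism is inner if $\varphi\in G(M)$.

Given a bi-invariant metric $d$ we write $\nu(f)=d(f,\text{id})$. If $f$ is a product of $k$ conjugates of $h^{\pm1}$ then $\nu(f)\leq k\,\nu(h)$. We will use the theorem of Rybicki \cite{R} that $\G$ is a perfect group for every connected contact manifold. It implies that an element supported in $U$ is a product of commutators of elements supported in $U$.

\begin{lemma}[\cite{BIP,CM}]\label{alg}
Let $U\subset M$ be open.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $a$ and $b$ are supported in $U$ and $h(U)\cap U=\emptyset$, then $[a,b]$ is a product of four conjugates of $h^{\pm1}$.
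\item Let $g$ be a product of $m$ commutators of elements supported in $U$. Let $F\in\G(M)$ be such that $U,F(U),\dots,F^m(U)$ are pairwise disjoint. Then $g=[A,B]\,[F,E]$ with $A$, $B$ and $E$ supported in $U\cup\dots\cup F^m(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), $hah^{-1}$ commutes with $b$, so $[a,b]=[[a,h],b]$. For (ii), write $g=g_m$, where $g_i=[a_1,b_1]\cdots[a_i,b_i]$. Put
$$A=\prod_{j=1}^mF^{j}a_{m-j+1}F^{-j},\qquad B=\prod_{j=1}^mF^{j}b_{m-j+1}F^{-j},\qquad E=\prod_{j=0}^{m-1}F^{j}g_{m-j}^{-1}F^{-j}.$$
Comparing the factors in each $F^j(U)$ gives $[E,F]=g^{-1}[A,B]$.
\end{proof}

The \textit{trace} of a closed set $X$ under an isotopy $(f_t)_{t\in[0,1]}$ is the closed set $\bigcup_t f_t(X)$.

\begin{lemma}\label{cut}
Let $f_t$ be a compactly supported contact isotopy, and let $W$ be an open set containing the trace of a closed set $X$. Then $f_t=g_th_t$ for contact isotopies $g_t$ and $h_t$ with compact support in $W$ and in $M\setminus X$ respectively. Both supports are contained in that of $f_t$.
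\end{lemma}

\begin{proof}
Take a function with compact support in $W$ that equals $1$ near the intersection of the trace with the support of $f_t$. Multiply the Hamiltonian of $f_t$ by this function. The resulting isotopy $g_t$ agrees with $f_t$ near $X$, and we put $h_t=g_t^{-1}f_t$.
\end{proof}

Consider $\R^{2n+1}$ with the contact form $dz+\frac12(xdy-ydx)$. A \textit{standard ball} in $M$ is the image of a closed Euclidean ball centered at the origin under a contact embedding of a slightly larger ball. By cutting off the dilations $(x,y,z)\mapsto(sx,sy,s^2z)$ we can shrink a standard ball into any neighborhood of its center. The contact isotopy that does this can be supported arbitrarily near the ball.

We call an element of $\G(M)$ \textit{local} if it is supported in the interior of a finite disjoint union of standard balls. Let $\|f\|$ be the least number of local elements with product $f$. The function $\|\cdot\|$ is subadditive and symmetric. It is invariant under the action of \emph{all} contactomorphisms of $M$, including those that are not isotopic to the identity.

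\begin{lemma}\label{small}
Let $c=10^{2n+1}$, and let $S\subset M$ be compact. Every contact isotopy $f$ that is supported in $S$ and sufficiently $\mathcal{C}^\infty$-close to the constant one satisfies $\|f\|\leq c$.
\end{lemma}

\begin{proof}
Use a Riemannian metric $\alpha^2+d\alpha(\cdot,J\cdot)$, where $\alpha$ is a contact form and $J$ a compatible complex structure on $\xi$. At each point there is a Darboux chart whose differential at the origin is an isometry, and over $S$ these charts can be chosen with uniform bounds. Hence for small $r$ every closed ball $\overline B(x,r)$ with $x\in S$ lies in the interior of a standard ball contained in $B(x,2r)$.

Take a maximal $r$-separated set $\{x_i\}$ in $S$. The balls $B(x_i,r)$ cover $S$. A comparison of volumes shows that, for small $r$, each $B(x_i,2r)$ meets fewer than $c$ of the others. So we can divide the points into $c$ classes, within each of which the standard balls are disjoint. Let $X_j$ be the union of the balls $\overline B(x_i,r)$ of the $j$-th class, and $W_j$ the union of the interiors of the corresponding standard balls.

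Apply Lemma \ref{cut} to $f$ and $(X_1,W_1)$, then to the second factor and $(X_2,W_2)$, and so on. If $f$ is small enough then all the successive second factors are small, so the hypothesis on traces holds at each step. The last of them is supported in $S\setminus\bigcup X_j=\emptyset$.
\end{proof}

\begin{lemma}[\cite{BIP,FPR,CM}]\label{local}
Let $h\in\G(M)$ have nontrivial image in $G(M)$. Then every local element is a product of at most $8$ conjugates of $h^{\pm1}$.
\end{lemma}

\begin{proof}
Choose a standard ball $D$ with $h(D)\cap D=\emptyset$, and a smaller concentric ball $D'$. Contact isotopies can move any finite set into the interior of $D'$. Since we can first shrink the standard balls that support a local element $g$, we may assume after a conjugation that $g$ is supported in the interior of $D'$. Then $g$ is a product of some number $m$ of commutators of elements supported there.

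Conjugate again, by a dilation cut off in $D$. Now all these elements are supported in a set $U$ so small that Lemma \ref{alg}(ii) applies to a translation $F$ in the $z$-direction, cut off in $D$. Thus $g$ is a product of two commutators of elements supported in $D$, and we conclude by Lemma \ref{alg}(i).
\end{proof}

\section{Thin sets and the decomposition of contact isotopies}\label{thin}

Fix a smooth triangulation of $M$ and let $K$ be its $n$-skeleton. Let $L$ be the dual skeleton, that is, the subcomplex of the barycentric subdivision spanned by the barycenters of the simplices of dimension greater than $n$. Then $K$ and $L$ are disjoint closed sets of dimension $n$. Every vertex of the subdivision belongs to one of them.

\begin{lemma}\label{handle}
The open sets $M\setminus K$ and $M\setminus L$ are thin.
\end{lemma}

\begin{proof}
Let $\lambda_v$ be the barycentric coordinates of the subdivision, and put $\lambda=\sum_{v\in L}\lambda_v$. The equations
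$$\dot\lambda_v=(1-\lambda)\lambda_v\quad(v\in L),\qquad \dot\lambda_v=-\lambda\lambda_v\quad(v\in K)$$
define a locally Lipschitz vector field on $M$. Its flow preserves every simplex and satisfies $\dot\lambda=\lambda(1-\lambda)$.

A compact set $Y\subset M\setminus K$ lies in a finite subcomplex $Q$, and $\lambda>0$ on $Y$. So the flow moves $Y$ into any given neighborhood of $L\cap Q$ in finite time. By Gronwall's inequality, so does the flow of a compactly supported smooth vector field that is close enough to ours near $Q$. Adding finitely many edges to $L\cap Q$ makes it connected. The same argument with time reversed applies to $M\setminus L$.
\end{proof}

The trace of $K$ under an isotopy has dimension $n+1$, so in general it meets $L$. The next proposition shows that it can still be avoided by a diffeomorphic image of $L$.

\begin{prop}\label{engulf}
Let $f_t$ be a contact isotopy with support in a relatively compact open set $O$. There are arbitrarily $\mathcal{C}^\infty$-small contact isotopies $e_t$, supported in $\overline O$, with the following property. The trace $T$ of $K$ under $e_tf_t$ is disjoint from $\psi(L)$ for some diffeomorphism $\psi$ of $M$.
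\end{prop}

\begin{proof}
Extend $f_t$ to $t\in[0,2]$. For a contact isotopy $(e_t)_{t\in[0,2]}$ supported in $\overline O$ consider
$$\Phi:K\times[0,2]\rightarrow M,\qquad \Phi(x,t)=e_tf_t(x).$$
We claim that for generic $e$ the following hold.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item The set $\Phi^{-1}(L)\cap(K\times[0,1])$ consists of finitely many points $(x_i,t_i)$, with $0<t_i<1$. The points $x_i$ and $\Phi(x_i,t_i)$ lie in open $n$-simplices of $K$ and $L$, and $\Phi$ is transverse to $L$ at $(x_i,t_i)$.
\item The points $x_i$ are distinct.
\item $\Phi$ is an immersion along the arcs $a_i=\{x_i\}\times[t_i,1]$.
\item No point of $a_i$ has the same image under $\Phi$ as another point of $K\times[0,1]$.
\end{enumerate}

Each $e_tf_t$ preserves $O$ and is the identity outside it. So these conditions only concern points of $O$. Contact vector fields supported in $O$ take all values at any point of $O$. Compose $e_t$ with the time-$b(t)$ flow of such a field, where $b$ is a small function supported near a time $s>0$. In this way we can move $\Phi(x,s)$ in any direction. Taking $b(s)=0$, we can instead move $\partial_t\Phi(x,s)$ in any direction while keeping $\Phi(\cdot,s)$ fixed. These variations have no effect at times away from $s$.

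By Sard's theorem, applied over countably many compact sets of configurations, conditions imposed at distinct positive times are therefore satisfied transversely for a residual set of $e$. It remains to count dimensions. Note that $L$ has codimension $n+1$.

Transversality on each pair of simplices, and on the slice $t=1$, gives (a). Here $t_i>0$ because $K\cap L=\emptyset$, and finiteness follows from compactness.

A failure of (b) is a triple $(x,t,s)$ with $s\neq t$ and $\Phi(x,t),\Phi(x,s)\in L$. This imposes $2n+2$ conditions on $n+2$ parameters.

Property (c) holds at $(x_i,t_i)$ by (a). A failure elsewhere is a triple $(x,t,s)$ with $s>t$, $\Phi(x,t)\in L$ and $\partial_t\Phi(x,s)\in d\Phi(T_xK)$. Again these are $2n+2$ conditions on $n+2$ parameters.

A failure of (d) is a solution of
$$\Phi(x,t)\in L,\qquad \Phi(x,s)=\Phi(y,u),\qquad s\geq t,\quad (y,u)\neq(x,s).$$
Since $\Phi(\cdot,s)$ is injective, $u\neq s$. If $s>t$, we control the first condition by varying at time $t$, and the second by varying at time $s$, which does not affect the first. If $s=t$ then $u>0$, because $K\cap L=\emptyset$, and we control the second condition by varying at time $u$. In both cases there are $(n+1)+(2n+1)=3n+2$ conditions on at most $2n+3$ parameters. As $n\geq2$, there is generically no solution. This proves the claim.

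We now push $L$ along the arcs $\Phi(a_i)$ and off their free ends. By (b), (c) and (d) these arcs are embedded and pairwise disjoint, and each meets $L$ only at its initial point. Moreover $\Phi$ embeds a neighborhood of $a_i$ in $K\times[0,2]$. By (d) and compactness, near $\Phi(a_i)$ the set $T$ is the image of the part of this neighborhood where $t\leq1$.

Choose a tubular neighborhood of this embedded manifold whose fiber at $\Phi(x_i,t_i)$ lies in $L$. For small $\varepsilon>0$ we obtain coordinates $(x,t,w)\in\R^n\times\R\times\R^n$ on a neighborhood of the extended arc $\{0\}\times[t_i,1+\varepsilon]\times\{0\}$, in which
$$T=\{\,w=0,\ t\leq1\,\}\qquad\text{and}\qquad L=\{\,x=0,\ t=t_i\,\}.$$
The charts for different $i$ can be taken disjoint. In each chart take a compactly supported multiple of $\partial_t$ whose time-one map sends $(0,t_i,0)$ to $(0,1+\varepsilon,0)$. Let $\psi$ be the product of these maps.

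Since $\psi$ preserves $w$, in each chart $\psi(L)$ meets $\{w=0\}$ only at $(0,1+\varepsilon,0)$. This point is not in $T$. Outside the charts $\psi(L)$ coincides with $L$, and misses $T$ by (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{dec}]
Given $f$, choose $e$ and $\psi$ as in Proposition \ref{engulf}. Take $e$ so small that the trace of $K$ under $e_t^{-1}$ misses $L$. By Lemma \ref{cut} we have $ef=gh$ and $e^{-1}=g'h'$, where $g$ is supported in $\psi(M\setminus L)$, $g'$ in $M\setminus L$, and $h$, $h'$ in $M\setminus K$. These sets are thin by Lemma \ref{handle}, and $f=g'h'gh$.
\end{proof}

\begin{rmk}
A homogeneous quasimorphism on $\G(M)$ that vanishes on all elements supported in thin sets is bounded by Theorem \ref{dec}, and hence zero. For instance, the asymptotic non-linear Maslov index \cite{Gi} of $\R P^{2n+1}$ is nonzero on some element supported in a thin set.
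\end{rmk}

\section{Thin sets in overtwisted manifolds}\label{ot}

We use the $h$-principle in the following form. Part (ii) includes an application of Gray's theorem.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{BEM}}]\label{bem}
Let $A$ be a closed subset of a manifold $M$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item An almost contact structure on $M$ that is a contact structure near $A$ is homotopic relative to $A$ to a contact structure.
\item Assume that $M\setminus A$ is connected and relatively compact. Suppose that two contact structures agree near $A$, are overtwisted on $M\setminus A$, and are homotopic relative to $A$ as almost contact structures. Then they are related by an isotopy that is the identity on $A$.
\end{enumerate}
\end{thm}

We also need a compact witness of overtwistedness. A \textit{plastikstufe} \cite{N} is the image $P$ of $\{z=0,\ r\leq\pi\}\times S^{n-1}$ under a contact embedding of a neighborhood of this set in
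$$\big(\R^3\times T^*S^{n-1},\ \cos r\,dz+r\sin r\,d\theta+\lambda_{\text{can}}\big).$$
Every overtwisted manifold contains a plastikstufe \cite{BEM,CMP}. Conversely, Huang \cite{Hu} proved that a contact manifold containing a plastikstufe is overtwisted. Thus every open neighborhood of $P$ is overtwisted. Note that $\dim P=n+1$. Note also that $\partial_z$ is a contact vector field near $P$, whose flow displaces $P$ for all small nonzero times.

A finite subcomplex $Z$ of a smooth triangulation has arbitrarily small compact smooth regular neighborhoods $N$ \cite{Hi}. If $\dim Z\leq n$, then $W\setminus N$ is connected for every connected open set $W\supset N$. This is because $N\setminus Z$ is a collar and $Z$ has codimension at least two.

\begin{lemma}\label{transport}
Let $M$ be overtwisted at infinity, and let $V\subset M$ be a connected relatively compact open set. Let $N\subset V$ be a regular neighborhood as above, with $V\setminus N$ overtwisted. For any compactly supported smooth isotopy $\psi_t$ there is a contactomorphism $\varphi$ of $M$ such that $\varphi\big(\psi_1^{-1}(N)\big)\subset V$.
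\end{lemma}

\begin{proof}
Put $\xi_t=\psi_t^*\xi$, $V'=\psi_1^{-1}(V)$ and $N'=\psi_1^{-1}(N)$. Choose an overtwisted disk $D\subset V'\setminus N'$ for $\xi_1$. Choose a function $\rho:M\rightarrow[0,1]$ that vanishes near $N'$, and equals $1$ near $D$ and outside a compact subset of $V'$.

For a function $\sigma:M\rightarrow[0,1]$, let $\xi_\sigma$ be the almost contact structure that agrees at each point $x$ with $\xi_{\sigma(x)}$. Then $\xi_\rho$ is a contact structure near $N'\cup D\cup(M\setminus V')$. By Theorem \ref{bem}(i) it is homotopic, relative to this set, to a contact structure $\zeta$.

The structures $\zeta$ and $\xi_1$ are both overtwisted on $V'$, since it contains $D$. The path $s\mapsto\xi_{s+(1-s)\rho}$ shows that they are homotopic relative to $M\setminus V'$. By Theorem \ref{bem}(ii) there is a diffeomorphism $a$ with $a^*\xi_1=\zeta$ and $a(V')=V'$.

Since $M$ is overtwisted at infinity, $\xi$ has an overtwisted disk disjoint from $N'$. Let $\Omega$ be a connected relatively compact open set containing this disk, the closure of $V'$ and the support of $\psi_t$. Then $\xi$ and $\zeta$ are both overtwisted on the connected set $\Omega\setminus N'$. The path $s\mapsto\xi_{s\rho}$ shows that they are homotopic relative to its complement. So there is a diffeomorphism $b$, equal to the identity on $N'$, with $b^*\zeta=\xi$.

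The map $\varphi=\psi_1\circ a\circ b$ satisfies $\varphi^*\xi=\xi$ and $\varphi(N')\subset\psi_1(V')=V$.
\end{proof}

We do not claim that $\varphi$ is contact isotopic to the identity, and we will not need this. The next step is to choose $V$ so that it is displaced many times by a short contact flow.

\begin{lemma}\label{pack}
Let $M$ be overtwisted at infinity, let $Z$ be a finite connected subcomplex of dimension at most $n$ of a smooth triangulation, and let $k\geq1$. There exist $F\in\G(M)$, a compactly supported smooth isotopy $\theta_t$, a plastikstufe $P$ disjoint from $\theta_1(Z)$, and a connected relatively compact open set $V\supset\theta_1(Z)\cup P$ such that
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\|F^j\|\leq c$ for $1\leq j\leq k$;
\item $V,F(V),\dots,F^k(V)$ are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a plastikstufe $P\subset M\setminus Z$ and an arc $\gamma_0$ from $Z$ to $P$. Let $X$ be a compactly supported contact vector field that equals $\partial_z$ near $P$. After a generic perturbation away from $P$, it has no zeros on $Z\cup\gamma_0\cup P$.

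Let $F$ be the class of the flow of $X$ up to time $\varepsilon>0$. If $\varepsilon$ is small then (i) holds by Lemma \ref{small}. We can also assume that for $0<|j|\leq k$ the map $F^j$ has no fixed point in a neighborhood of $Z\cup\gamma_0\cup P$, and that $F^j(P)$ misses $P\cup Z$. Fix such an $\varepsilon$.

Let $\theta_t$ be a small generic smooth isotopy. If $F^j(\theta_1(x))=\theta_1(x')$ with $x,x'\in Z$, then $x\neq x'$, because there are no fixed points. So the two sides can be varied independently. The equation imposes $2n+1$ conditions on at most $2n$ parameters, and has no solution. Hence the compact set $Y=\theta_1(Z)\cup P$ is disjoint from $F^j(Y)$ for $0<|j|\leq k$.

Finally, join $\theta_1(Z)$ to $P$ by an arc $\gamma$ close to $\gamma_0$. Its endpoints lie in $Y$, hence outside these sets $F^j(Y)$, which have codimension at least $n\geq2$. A generic such arc therefore misses them. By the argument used for $Z$, it also misses the arcs $F^j(\gamma)$. We take for $V$ a small connected neighborhood of $Y\cup\gamma$.
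\end{proof}

\begin{prop}\label{thinbound}
Let $M$ be overtwisted at infinity, and let $g\in\G(M)$ be supported in a thin open set. Then $g$ is a product of two commutators, and $\|g\|\leq6c$.
\end{prop}

\begin{proof}
By Rybicki's theorem, $g$ is a product of some number $m$ of commutators of isotopies supported in a compact subset $Y$ of the thin set. Let $Z$ be the complex associated to $Y$ by the definition of thinness. Apply Lemma \ref{pack} with $k=2m+1$.

Let $N\subset V\setminus P$ be a regular neighborhood of $\theta_1(Z)$. The set $V\setminus N$ contains $P$, so it is overtwisted. By thinness there is a compactly supported smooth isotopy that moves $Y$ into $\theta_1^{-1}(N)$, and hence one that moves $Y$ into $N$. Lemma \ref{transport} gives a contactomorphism $\varphi$ with $\varphi(Y)\subset V$.

By Lemma \ref{alg}(ii) we have
$$\varphi g\varphi^{-1}=[A,B]\,[F,E],$$
with $A$ and $B$ supported in $V\cup\dots\cup F^m(V)$. This set is displaced by $F^{m+1}$. So by Lemma \ref{alg}(i), $[A,B]$ is a product of four conjugates of $F^{\pm(m+1)}$. The commutator $[F,E]$ is a product of two conjugates of $F^{\pm1}$. Hence $\|\varphi g\varphi^{-1}\|\leq6c$. Both conclusions are preserved by the automorphism of $\G(M)$ induced by $\varphi^{-1}$.
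\end{proof}

The manifold $\R^{2n}\times S^1$ is itself thin. Sandon's theorem thus shows that Proposition \ref{thinbound} fails for its standard contact structure.

\section{Boundedness of bi-invariant metrics}\label{bound}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ be represented by an isotopy that is the identity on an overtwisted open set. Choose a plastikstufe $P$ in this set and put $M'=M\setminus P$. The isotopy has compact support in $M'$. The manifold $M'$ is connected, because $P$ has codimension $n\geq2$.

Every compact subset of $M'$ misses a neighborhood of $P$. This neighborhood contains translates of $P$ along $\partial_z$, which are plastikstufes in $M'$. So $M'$ is overtwisted at infinity.

Apply Theorem \ref{dec} in $M'$, and Proposition \ref{thinbound} to each of the four factors. We find that in $\G(M')$ the isotopy is a product of $8$ commutators, and also a product of at most $24c$ local elements. Local elements of $\G(M')$ map to local elements of $\G(M)$. By Lemma \ref{local}, $f$ is a product of at most
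$$C=192\,c=192\cdot10^{2n+1}$$
conjugates of $h^{\pm1}$.

If $M$ is overtwisted at infinity, then every compactly supported isotopy is the identity on an overtwisted open set. So the conclusion holds for all $f\in\G(M)$, and by projection for all $f\in G(M)$. This is the uniform simplicity of $G(M)$. It gives $\nu\leq C\,\nu(h)$ for every bi-invariant metric on either group.
\end{proof}

Manifolds that are overtwisted at infinity are abundant. Given an almost contact structure on a connected open manifold, homotope it so that it is a contact structure near a sequence of disjoint overtwisted disks going to infinity. Then apply Theorem \ref{bem}(i) relative to these disks. We obtain the following statement, which shows that the existence of Sandon's metric cannot be read from the underlying almost contact structure.

\begin{cor}
On a connected open manifold of dimension at least five, every almost contact structure is homotopic to a contact structure for which all bi-invariant metrics on $G$ and $\G$ are bounded. This applies in particular to the standard structure on $\R^{2n}\times S^1$, for $n\geq2$.
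\end{cor}

\section{Closed manifolds}

For $f,g\in\G(M)$ write $f\preceq g$ if $gf^{-1}$ is generated by a non-negative Hamiltonian. As in \cite{S}, a metric $d$ is \textit{compatible} with this relation if $f_1\preceq f_2\preceq f_3$ implies $d(f_1,f_2)\leq d(f_1,f_3)$. We do not assume that $\preceq$ is antisymmetric.

\begin{prop}\label{closed}
Let $M$ be a closed overtwisted contact manifold of dimension at least five, and let $h\in\G(M)$ have nontrivial image in $G(M)$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Let $f_t$ be a contact isotopy. Suppose that there are overtwisted open sets $O_1$ and $O_2$ with $f_t(O_1)\cap O_2=\emptyset$ for all $t$. Then its class is a product of at most $2C$ conjugates of $h^{\pm1}$.
\item There is a contact form whose Reeb flow $(R_T)_{T\in\R}$ is bounded for every bi-invariant metric on $\G(M)$.
\item Every bi-invariant metric on $\G(M)$ that is compatible with $\preceq$ is bounded.
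\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $X_i\subset O_i$ be a compact neighborhood of a plastikstufe. Apply Lemma \ref{cut} with $X=X_1$ and $W=M\setminus X_2$. One factor is the identity on the interior of $X_2$, and the other on the interior of $X_1$. Theorem \ref{main} applies to both.

(ii) On an overtwisted sphere $S^{2n+1}$ choose a transverse knot disjoint from an overtwisted disk. Choose a contact form $\beta$ that equals $d\theta+\frac12(xdy-ydx)$ on a tubular neighborhood $S^1\times B^{2n}$ of the knot. Let $X$ be the complement of a thinner open round tube. Then $X$ is compact, has overtwisted interior, and is invariant under the Reeb flow of $\beta$.

The set $X$ lies in the complement of a point. This complement is contractible, so by \cite[Corollary 1.4]{BEM} it admits a contact embedding into every connected overtwisted manifold of dimension $2n+1$. Now $M$ contains two disjoint connected overtwisted open sets $O$ and $O'$, namely neighborhoods of a plastikstufe and of a translate. Embed $X$ in $O$, and extend $\beta$ from a neighborhood of $X$ to a contact form on $M$. Its Reeb flow keeps the interior of $X$ away from $O'$. By (i), $\nu(R_T)\leq2C\,\nu(h)$ for all $T$.

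(iii) Let $f\in\G(M)$. For large $T$ the isotopies $R_{tT}f_t$ and $R_{tT}f_t^{-1}$ have positive Hamiltonians, so $R_{-T}\preceq f\preceq R_T$. By compatibility,
$$\nu(f)\leq\nu(R_{-T})+d(R_{-T},f)\leq\nu(R_T)+\nu(R_{2T})\leq4C\,\nu(h).\qedhere$$
\end{proof}

We end by explaining why our argument does not bound all of $\G(M)$ when $M$ is closed. Theorem \ref{dec} still applies. However, the complement of a thin set may then be tight, and Lemma \ref{transport} is no longer available. What remains is a question about the motion of a single plastikstufe $P$. By Proposition \ref{closed}(i), it would be enough to represent each element by a concatenation of a bounded number of isotopies, each of which keeps the current image of $P$ away from some fixed plastikstufe. We do not know whether this is possible.

\end{document}
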